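\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Hg}{{\rm Hg}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{The generalized Hodge conjecture for powers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be a smooth complex projective variety. The classes in
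$H^k(Y,\IQ)$ that vanish outside some closed algebraic subset of
codimension $\geq c$ form a sub-Hodge structure $N^cH^k(Y,\IQ)$. Its
level, i.e.\ the largest $|p-q|$ in its Hodge decomposition, is at most
$k-2c$. The generalized Hodge conjecture, as formulated by Grothendieck
\cite{Gr}, asserts the converse. Thus, every sub-Hodge structure
$W\subset H^k(Y,\IQ)$ should satisfy
$${\rm level}(W)\leq k-2c\quad\Longrightarrow\quad
W\subset N^cH^k(Y,\IQ).$$
For $k=2c$ this is the usual Hodge conjecture.

The powers of a K3 surface $X$ provide many test cases. For instance,
the exterior powers $\bigwedge^kT(X)\subset H^{2k}(X^k,\IQ)$ of the
transcendental cohomology have level at most two, so they should be
supported in codimension $k-1$. The usual Hodge conjecture for $X^k$
has recently been proved in \cite{O2}, which takes care of level zero.
Do the predicted subvarieties also exist for Hodge structures of
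positive level?

We shall see that they do.

\begin{theorem}\label{ThmPowers}
Let $X$ be any complex projective K3 surface and $A$ its Kuga--Satake
variety. Then the generalized Hodge conjecture holds for
$X^a\times A^b$ for all $a,b\geq0$, in every degree and every coniveau.
\end{theorem}

The cycles that enter the proof are built from those constructed in the
preprints \cite{O2,O3}, where the Hodge conjecture for products of K3
surfaces and the algebraicity of the Kuga--Satake correspondence are
established. We use these results, and for products also \cite{O1}, as
black boxes (see Theorem \ref{Input}). The way from algebraic classes
to coniveau is the method of domination, which is due to Hazama
\cite{Ha} and Abdulali \cite{Ab1} and is recalled in Section
\ref{SectLevel}. To apply it, one has to find each simple Hodge
structure of level $\ell$ in a cohomology group of degree exactly
$\ell$. This is achieved in Section \ref{SectSpin} (Prop.\
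\ref{PropSpin}), also in the presence of real or complex
multiplication, and does not rely on \cite{O1,O2,O3}:

\begin{theorem}\label{ThmSimple}
Every simple sub-Hodge structure of level $\ell$ of
$H^k(X^a\times A^b,\IQ)$ is, up to Tate twist, isomorphic to a
sub-Hodge structure of $H^1(A,\IQ)^{\otimes\ell}$.
\end{theorem}

Products of different K3 surfaces are more delicate, for the level is
not additive under tensor products of simple Hodge structures. What
matters is the field $E(X)$ of endomorphisms of the rational Hodge
structure $T(X)$. In Section \ref{SectProd} we show

\begin{theorem}\label{ThmProducts}
Let $X_1,\ldots,X_r$ be complex projective K3 surfaces. Assume that for
each $i$ one of the following holds:
\begin{itemize}
\item $E(X_i)=\IQ$,
\item $E(X_i)$ is imaginary quadratic, or
\item $\dim_{E(X_i)}T(X_i)=1$.
\end{itemize}
Then the generalized Hodge conjecture holds for every product of powers
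of the $X_i$, of their Kuga--Satake varieties, and of abelian varieties
of CM type.
\end{theorem}

No independence of the $X_i$ is assumed. The hypothesis only excludes
countably many families of dimension at most eight, and it is automatic
when $22-\rho(X_i)$ is a prime.

Section \ref{SectAppl} contains applications to moduli spaces of
sheaves and to abelian varieties with multiplication by an imaginary
quadratic field. We do not prove the conjecture for arbitrary products
of K3 surfaces. In fact, the last section exhibits a product of three
K3 surfaces with real multiplication that cannot be treated by means of
domination by abelian varieties.

\section{From level to coniveau}\label{SectLevel}

All varieties are smooth and projective over $\IC$, cohomology and
cycles have rational coefficients, and Hodge structures are rational
and polarizable. In particular, surjections of Hodge structures split.
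Tate twists are dropped from the notation.

A linear map between cohomology groups, or between direct summands cut
out by algebraic projectors, is called \emph{algebraic} if it is
induced by an algebraic correspondence. Compositions and tensor
products of algebraic maps are algebraic.

Let $A$ be an abelian variety and $H:=H^1(A)$. We view $H^{\otimes n}$
as a K\"unneth component of $H^n(A^n)$, which is a summand of the above
kind. All endomorphisms of the Hodge structure $H$ are algebraic, and
so are a polarization $H\otimes H\to\IQ$ and its inverse
$\IQ\to H\otimes H$. We use the polarization to identify $\End(H)$ with
$H\otimes H$. Then composition in $\End(H)$ is algebraic as well.

Denote by $h$ the operator that acts by $p-q$ on classes of type
$(p,q)$. The \emph{Hodge group} $\Hg(A)\subset{\rm GL}(H)$ is the
smallest subgroup defined over $\IQ$ whose complexified Lie algebra
$\fg$ contains $h$. It is connected and reductive, and the sub-Hodge
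structures of $H^{\otimes n}$ are its rational subrepresentations. As
$H$ is faithful and self-dual, every irreducible representation of
$\Hg(A)_\IC$ occurs in some $H_\IC^{\otimes n}$.

Any $\sigma\in\Aut(\IC)$ acts on $H_\IC=H\otimes\IC$, and we let
$h^\sigma:=\sigma h\sigma^{-1}\in\fg$. Composing $\sigma$ with complex
conjugation on the right changes $h^\sigma$ into $-h^\sigma$. For a
representation $U$ of $\Hg(A)_\IC$ we set
$$\ell_\sigma(U):=\text{the largest eigenvalue of $h^\sigma$ on }U
\quad\text{and}\quad\ell(U):=\max_\sigma\ell_\sigma(U).$$
Each $\ell_\sigma$ is additive under tensor products, whereas $\ell$ is
only subadditive.

\begin{lemma}\label{LemLevel}
{\rm i)} Let $W\subset H^{\otimes n}$ be a simple sub-Hodge structure
and $U$ an irreducible constituent of $W_\IC$. Then
${\rm level}(W)=\ell(U)$.

{\rm ii)} A character $\chi$ of $\Hg(A)_\IC$ with $\ell_\sigma(\chi)=0$
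for all $\sigma$ is trivial.
\end{lemma}

\begin{proof}
i) The subrepresentation $\sum_\sigma\sigma^{-1}(U)$ is defined over
$\IQ$ and hence equals $W_\IC$. The eigenvalues of $h$ on
$\sigma^{-1}(U)$ are those of $h^\sigma$ on $U$.

ii) The common kernel of all conjugates of $\chi$ is defined over $\IQ$
and its Lie algebra contains $h$.
\end{proof}

Borrowing the terminology of \cite{Ar}, we say that $Y$ is
\emph{motivated} by $A$ if each $H^k(Y)$ is the sum of the images of
finitely many algebraic maps $H^{\otimes n}\to H^k(Y)$. In this case
$\Hg(A)$ acts on $H^k(Y)$. All isogeny factors of powers of $A$ are
motivated by $A$, and so are products of varieties motivated by $A$.
The following is the principle of domination (cf.\ \cite{Ab1,Ha}).

\begin{proposition}\label{PropDom}
Suppose that $Y$ is motivated by $A$ and that the Hodge conjecture
holds for all powers of $A$. Let $W\subset H^k(Y)$ be a simple
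sub-Hodge structure of level $\ell=k-2c$. If an irreducible constituent
of $W_\IC$ occurs in $H_\IC^{\otimes\ell}$, then $W\subset N^cH^k(Y)$.
\end{proposition}

\begin{proof}
By assumption there is a non-zero equivariant map
$H^{\otimes\ell}\to W$ over $\IC$, hence also over $\IQ$. As $W$ is
simple, the latter is surjective. Lift it along an algebraic surjection
$\bigoplus H^{\otimes n_i}\to H^k(Y)$ to a morphism of Hodge structures
$H^{\otimes\ell}\to\bigoplus H^{\otimes n_i}$. The lift is algebraic by
the Hodge conjecture for the powers of $A$.

Thus, $W$ is contained in the image of a map
$\Gamma_*:H^\ell(A^\ell)\to H^{\ell+2c}(Y)$ given by a cycle $\Gamma$
on $A^\ell\times Y$. For degree reasons, $\Gamma$ can be taken of pure
dimension $\dim(Y)-c$. The projection of its support is a closed subset
of $Y$ of codimension $\geq c$, outside of which all classes in the
image of $\Gamma_*$ vanish.
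\end{proof}

\section{Cycles on the Kuga--Satake variety}\label{SectKS}

Let $X$ be a projective K3 surface and $T=T(X)\subset H^2(X)$ the
orthogonal complement of the divisor classes, endowed with its natural
quadratic form. Via the inclusion $\fso(T)\subset\Cl^+(T)$, the
operator $h\in\fso(T_\IC)$ acts on the Clifford algebra by left
multiplication. This defines a polarizable Hodge structure of weight
one on
$$H:=\Cl(T).$$
We call an abelian variety $A$ with $H^1(A)=H$ the \emph{Kuga--Satake
variety} of $X$. Right multiplication by a non-isotropic vector
$v_0\in T$ is an isomorphism of Hodge structures
$\Cl^+(T)\cong\Cl^-(T)$. So $A$ is isogenous to the square of the
variety associated with $\Cl^+(T)$, which is the more common choice
(see \cite{vG1}). For our statements this makes no difference.

Here are the results on algebraic cycles that will be used.

\begin{theorem}[OpenAI]\label{Input}
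{\rm i)} For every projective K3 surface the Kuga--Satake embedding
$$\kappa:T\to\End(\Cl^+(T)),\quad v\mapsto(x\mapsto v\,x\,v_0),$$
is algebraic \cite{O3}.

{\rm ii)} The Hodge conjecture holds for all products of projective K3
surfaces \cite{O2}.

{\rm iii)} The Hodge conjecture holds for all abelian varieties of CM
type \cite{O1}.
\end{theorem}

Part iii) is only needed in Section \ref{SectProd}. That i) allows one
to move the Hodge conjecture between the powers of $X$ and those of $A$
is known, see \cite{Fl,Va}. We give the short argument for the
direction we need.

\begin{proposition}\label{PropKS}
The surface $X$ is motivated by $A$ and the Hodge conjecture holds for
all powers of $A$.
\end{proposition}

\begin{proof}
Let $L:T\to\End(H)$ be given by left multiplication. On the even and
the odd part one has $L_v(x)=\kappa(v)(x)\cdot v_0^{-1}$ and
$L_v(x)=\kappa(v)(xv_0^{-1})$, respectively. Right multiplications and
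the parity operator $\varepsilon$ are endomorphisms of the Hodge
structure $H$. Hence, $L$ is algebraic. Since $L$ is injective, its
transpose $H\otimes H\to T$ is an algebraic surjection. The rest of
$H^*(X)$ is spanned by algebraic classes, which proves the first
assertion.

Let $R_v(x):=\varepsilon(x)v$. Under the standard identification
$\Cl(T)\cong\bigwedge^*T$ one has $L_v=(v\wedge\,)+\iota_v$ and
$R_v=(v\wedge\,)-\iota_v$, where $\iota_v$ is contraction. Therefore,
the $L_v$ and the $R_w$ generate the algebra $\End(H)$. Moreover,
$L_vR_w=-R_wL_v$. So, the algebraic map
$$\bigoplus_{j\leq\dim T}T^{\otimes j}\otimes\End_{\rm Hdg}(H)\to\End(H),
\quad v_1\otimes\cdots\otimes v_j\otimes f\mapsto
L_{v_1}\cdots L_{v_j}f,$$
is surjective. Taking its $m$-th tensor power, one finds that every
Hodge class in $H^{\otimes2m}$ is a sum of images of Hodge classes on
powers of $X$ under algebraic maps. By Theorem \ref{Input}, ii) it is
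algebraic. Finally, $H^{2m}(A^n)$ is the image of a sum of copies of
$H^{\otimes2m}$ under pull-back maps.
\end{proof}

\section{Simple Hodge structures via spinors}\label{SectSpin}

We keep the notation of the previous section. The group $\Hg(A)$ is
contained in $\Spin(T)$ and maps onto the Hodge group of $T$. So the
two groups have the same Lie algebra $\fg$, which has been determined
by Zarhin \cite{Za}.

The field $E=E(X)$ is totally real or a CM field, and taking adjoints
induces complex conjugation on $E$. Let $F\subset E$ be the maximal
totally real subfield and $d:=\dim_ET$. There is an orthogonal
decomposition $T_\IC=\bigoplus T_\tau$ into eigenspaces, indexed by the
embeddings $\tau:F\to\IR$, and $\fg=\bigoplus\fg_\tau$, where
\begin{itemize}
\item $\fg_\tau=\fso(T_\tau)$ with $\dim T_\tau=d\geq3$ if $E=F$ (for
the inequality see \cite{vG3}), and
\item $\fg_\tau=\fgl(V_\tau)$ with $T_\tau=V_\tau\oplus V_\tau^*$ and
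$\dim V_\tau=d$ if $E$ is a CM field.
\end{itemize}
On $T_\IC$ each $h^\sigma$ has the eigenvalues $2$ and $-2$ with
multiplicity one, and all other eigenvalues vanish. Hence, $h^\sigma$
lies in a single $\fg_\tau$. Every $\tau$ occurs in this way, for
$\Aut(\IC)$ permutes the $T_\tau$ transitively.

In both cases a Cartan subalgebra of $\fg_\tau$ is also one of
$\fso(T_\tau)$. We use the standard coordinates, in which the non-zero
weights of $T_\tau$ are $\pm e_1,\ldots,\pm e_s$, and write $e_i^*$ for
the dual basis. Let $S_\tau$ be the full spinor module of
$\fso(T_\tau)$, with weights $(\pm\frac12,\ldots,\pm\frac12)$. In the
CM case,
\begin{equation}\label{spinor}
S_\tau\cong\bigoplus_{k=0}^d{\textstyle\bigwedge^k}V_\tau\otimes
\det(V_\tau)^{-1/2}.
\end{equation}
The algebra $\Cl(T_\IC)$ is the graded tensor product of the
$\Cl(T_\tau)$. Thus, as a representation of $\fg$, the space $H_\IC$ is
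a direct sum of copies of $\bigotimes_\tau S_\tau$.

\begin{proposition}\label{PropSpin}
Let $U$ be an irreducible representation of $\Hg(A)_\IC$ with highest
weight $(\lambda_{\tau,i})$ and let
$m:=2\max_{\tau,i}|\lambda_{\tau,i}|$. Then $U$ occurs in
$H_\IC^{\otimes m}$ and $\ell(U)=m$.
\end{proposition}

It is crucial here that $m$ is a maximum over all $\tau$ and not a sum.

\begin{proof}
As $U$ occurs in some $H_\IC^{\otimes n}$, all $\lambda_{\tau,i}$ are
congruent to $n/2$ modulo $\IZ$. Hence, $m$ is an integer and
$\lambda_{\tau,i}\in m/2+\IZ$ for all $\tau$ and $i$. Write
$U=\bigotimes U_\tau$. For the first assertion it suffices to find each
$U_\tau$ in $S_\tau^{\otimes m}$. Fix $\tau$ and let
$\lambda=(\lambda_1,\ldots,\lambda_s)$ be the highest weight of
$U_\tau$. We shall use that a tensor product of highest weight vectors
is a highest weight vector.

\smallskip

{\bf i) The CM case.} The integers $\lambda_i+m/2$ form a
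non-increasing sequence in $[0,m]$. Such a sequence is a sum of $m$
vectors of the form $(1,\ldots,1,0,\ldots,0)$, the zero vector
included. Therefore, $\lambda$ is a sum of $m$ highest weights of
summands of (\ref{spinor}).

\smallskip

{\bf ii) The totally real case.} Here
$m/2\geq\lambda_1\geq\ldots\geq\lambda_{s-1}\geq|\lambda_s|$, and
$\lambda_s\geq0$ if $d$ is odd. The representation
$S_\tau\otimes S_\tau$ contains $\bigwedge^jT_\tau$ for $0\leq j\leq s$.
So it has highest weight vectors of weights $e_1+\ldots+e_j$,
$0\leq j\leq s$, and, if $d$ is even, also one of weight
$e_1+\ldots+e_{s-1}-e_s$.

If $m$ is even, then $\lambda$ is integral and is a sum of $m/2$ of
these weights. If $m$ is odd, subtract from $\lambda$ the highest
weight $(\frac12,\ldots,\frac12,\pm\frac12)$ of $S_\tau$ whose last
entry has the sign of $\lambda_s$. The difference is dominant and
integral with first entry $\leq(m-1)/2$, and the even case applies.

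\smallskip

{\bf iii) The level.} By what has just been shown, $\ell(U)\leq m$.
Choose $\tau$ and $i$ with $2|\lambda_{\tau,i}|=m$ and then $\sigma$
with $h^\sigma\in\fg_\tau$. Being semisimple, $h^\sigma$ is conjugate
to an element of the Cartan subalgebra, which in view of its
eigenvalues on $T_\IC$ is of the form $\pm2e_j^*$. The Weyl group
contains all permutations of the coordinates, so we may assume $j=i$.
Thus, $m$ is an eigenvalue on $U$ of $h^\sigma$ or of $-h^\sigma$. Both
are conjugates of $h$ under $\Aut(\IC)$, whence $\ell(U)\geq m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmPowers} and \ref{ThmSimple}]
Let $Y=X^a\times A^b$ and let $W\subset H^k(Y)$ be a simple sub-Hodge
structure of level $\ell$. Since $T$ embeds into $H\otimes H$, the
Hodge structure $W$ embeds into some $H^{\otimes n}$. By Lemma
\ref{LemLevel} and Proposition \ref{PropSpin}, any irreducible
constituent of $W_\IC$ occurs in $H_\IC^{\otimes\ell}$. So there is a
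non-zero, and hence injective, morphism $W\to H^{\otimes\ell}$. This is
Theorem \ref{ThmSimple}.

By Proposition \ref{PropKS} the assumptions of Proposition
\ref{PropDom} are satisfied, and thus $W\subset N^{(k-\ell)/2}H^k(Y)$.
As every sub-Hodge structure is a sum of simple ones, Theorem
\ref{ThmPowers} follows.
\end{proof}

The only property of $Y$ used in the proof is that it is motivated by
$A$. So we have in fact shown

\begin{corollary}\label{CorMot}
The generalized Hodge conjecture holds for every variety motivated by
the Kuga--Satake variety of a projective K3 surface.\qed
\end{corollary}

\begin{remark}
i) The inclusion $\bigwedge^2T\subset N^1H^4(X\times X)$ is the
cohomological counterpart of Voisin's conjecture on zero-cycles on
$X\times X$, see \cite{Vo}. Nothing is claimed here about Chow groups.

ii) For Kummer surfaces the question reduces to powers of abelian
surfaces, for which it was known, see \cite{Vi}. Prior to
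\cite{O2,O3}, the usual Hodge conjecture for all powers had been
derived from the Kuga--Satake correspondence for certain families of
generic Picard number $16$ by Varesco \cite{Va} and Floccari \cite{Fl}.
\end{remark}

\section{Products of K3 surfaces}\label{SectProd}

Let us now turn to Theorem \ref{ThmProducts}. If $d=1$, then $\fg$ is
commutative and the Kuga--Satake variety is of CM type. In the other
two cases allowed by the theorem one has $F=\IQ$, and then the
dependence of $\ell_\sigma$ on $\sigma$ can be removed by twisting with
a character. To make this precise, consider a simple ideal
$\fs\subset\fg$ and an irreducible representation $R$ of $\fs$. We call
\emph{width} of $R$ half the difference between the largest and the
smallest eigenvalue on $R$ of the $\fs$-component of $h$.

\begin{lemma}\label{LemWidth}
Assume that $E=\IQ$ or that $E$ is imaginary quadratic with $d\geq2$.

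{\rm i)} If $R$ has width $m$, then it extends to an irreducible
representation $\tilde R\subset H_\IC^{\otimes m}$ of $\Hg(A)_\IC$ on
which the other simple ideals act trivially and such that
$\ell_\sigma(\tilde R)=m$ for all $\sigma$.

{\rm ii)} Let $C$ be the isogeny factor of $A$ for which $H^1(C)$ is
the part of $H$ fixed by the derived group of $\Hg(A)$. Then $C$ is of
CM type and the kernel of $\Hg(A)_\IC\to\Hg(C)_\IC$ is the product of
the simply connected groups associated with the simple ideals $\fs$.
The factor belonging to $\fs$ acts faithfully on the sum of the
representations of $\fs$ of width one.
\end{lemma}

\begin{proof}
For i) it is enough to find some $m$ and an extension $\tilde R$ with
the stated properties. Indeed, taking for $\sigma$ the identity and
complex conjugation then shows that $m$ is the width.

If $E=\IQ$, then $\Hg(A)=\Spin(T)$ and $C=0$. Let $\tilde R$ be the
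extension that is trivial on the other simple ideal, which is present
only for $d=4$. Since $d\geq3$, all $h^\sigma$ are conjugate to
$2e_1^*$. So $\ell_\sigma(\tilde R)$ does not depend on $\sigma$, and
i) follows from Proposition \ref{PropSpin}. The constituents of the
faithful representation $H_\IC$ are the spin or half-spin
representations. Each of them is non-trivial on just one simple ideal
and has width one. This gives ii).

If $E$ is imaginary quadratic, then $\fg=\fgl(V)$, $\fs=\fsl(V)$, and
each $h^\sigma$ is conjugate to $2e_1^*$ or to $-2e_d^*$. Let $S_k$ be
the $k$-th summand of (\ref{spinor}). Write the highest weight of $R$
as a sum $\omega_{k_1}+\ldots+\omega_{k_m}$ of fundamental weights,
$0<k_j<d$, and let $\tilde R\subset S_{k_1}\otimes\cdots\otimes S_{k_m}$
be generated by the product of the highest weight vectors. Its highest
weight has first entry $m/2$ and last entry $-m/2$, so that
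$\ell_\sigma(\tilde R)=m$ for all $\sigma$.

The constituents of $H^1(C)_\IC$ are the character $S_d$ and its
inverse $S_0$. Now $S_d^{\otimes2}=\det(V)$, and the kernel $\{\pm1\}$
of $\Hg(A)_\IC\to{\rm GL}(V)$ acts faithfully on $S_d$. Hence, the
kernel of $S_d$ is ${\rm SL}(V)$. It acts faithfully on $V$, which has
width one.
\end{proof}

For the rest of this section let
$$P:=A_1\times\ldots\times A_r\times B,$$
where $B$ is of CM type and the $A_i$ are Kuga--Satake varieties of K3
surfaces as in the lemma. Let $C_i$ be the factor of $A_i$ described in
ii), and denote by $L_\alpha$ the simply connected groups occurring
there, for all $i$ together.

The derived Lie algebra $\bigoplus\fs_j$ of $\Hg(P)_\IC$ is a
subalgebra of $\bigoplus{\rm Lie}(L_\alpha)$ that maps onto each
summand. So for every $\alpha$ there is a unique $j=j(\alpha)$ such
that the simple ideal $\fs_j$ maps isomorphically to
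${\rm Lie}(L_\alpha)$, and all the others map to zero. We use this to
identify $L_\alpha$ with the simply connected group associated with
$\fs_{j(\alpha)}$. The identification respects the components of $h$
and hence the width. The derived group of $\Hg(P)_\IC$ then becomes
\begin{equation}\label{diag}
\Big\{(g_\alpha)\in\prod L_\alpha~\Big|~g_\alpha=g_\beta
\text{ whenever }j(\alpha)=j(\beta)\Big\}.
\end{equation}

\begin{proposition}\label{PropHC}
The Hodge conjecture holds for all powers of $P$.
\end{proposition}

\begin{proof}
Let $G\subset{\rm GL}(H^1(P)_\IC)$ be the group fixing all algebraic
classes on all powers of $P$. It is a standard fact that, conversely,
all rational $G$-invariant classes are algebraic. (By \cite{Ja,Li} the
homological motives of complex abelian varieties form a semisimple
Tannakian category, see \cite[Ch.\ 6]{An}.) Since $G$ contains
$\Hg(P)_\IC$, it suffices to show that any $g\in G$ lies in
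$\Hg(P)_\IC$.

\smallskip

{\it Claim 1.} We may assume $g=(g_\alpha)\in\prod L_\alpha$.

The element $g$ commutes with $\End(P)\otimes\IC$ and thus preserves
$H^1$ of all isogeny factors. A Hodge group is reductive and hence is
determined by its invariant tensors. So, by Proposition \ref{PropKS},
$g$ acts on $H^1(A_i)_\IC$ through $\Hg(A_i)_\IC$. Likewise, by Theorem
\ref{Input}, iii), it acts through $\Hg(C)_\IC$ on the cohomology of
the CM abelian variety $C:=B\times\prod C_i$. As $\Hg(P)\to\Hg(C)$ is
surjective, we can multiply $g$ by an element of $\Hg(P)_\IC$ to make
the latter action trivial. Now apply Lemma \ref{LemWidth}, ii).

\smallskip

{\it Claim 2.} If $j(\alpha)=j(\beta)=j$, then $g_\alpha=g_\beta$.

Let $R$ be a representation of $\fs_j$ of width one. Lemma
\ref{LemWidth}, i) provides constituents
$\tilde R_\alpha,\tilde R_\beta\subset H^1(P)_\IC$ extending $R$, on
which $g$ acts by $g_\alpha$ and $g_\beta$, respectively. They are
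isomorphic as representations of the derived group. Hence,
$\tilde R_\beta\cong\tilde R_\alpha\otimes\chi$ for a character $\chi$
of $\Hg(P)_\IC$. Since
$\ell_\sigma(\tilde R_\alpha)=\ell_\sigma(\tilde R_\beta)=1$ for all
$\sigma$, Lemma \ref{LemLevel}, ii) shows that $\chi$ is trivial.

The resulting isomorphism $\tilde R_\alpha\cong\tilde R_\beta$ extends
to an $\Hg(P)_\IC$-equivariant endomorphism of $H^1(P)_\IC$, i.e.\ to
an element of $\End(P)\otimes\IC$, and therefore commutes with $g$.
Thus, $g_\alpha$ and $g_\beta$ act in the same way on $R$. The claim
follows, for the sum of all these $R$ is faithful.

\smallskip

Hence, $g$ is contained in (\ref{diag}).
\end{proof}

For characters we use the following result \cite{Ab2}: An effective
Hodge structure of weight $k$ with commutative Hodge group embeds into
$H^k(B')$ for some abelian variety $B'$ of CM type. No Tate twist is
allowed in this statement.

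\begin{proposition}\label{PropProd}
For every irreducible representation $U$ of $\Hg(P)_\IC$ there is an
abelian variety $B'$ of CM type such that $U$, viewed as a
representation of $\Hg(P\times B')_\IC$, occurs in
$H^1(P\times B')_\IC^{\otimes\ell(U)}$.
\end{proposition}

\begin{proof}
The restriction of $U$ to $\bigoplus\fs_j$ is a tensor product of
irreducible representations $R_j$, say of width $m_j$. For each $j$
choose $\alpha$ with $j(\alpha)=j$ and extend $R_j$ to $\tilde R_j$ by
Lemma \ref{LemWidth}, i). Let $U':=\bigotimes\tilde R_j$ and
$m:=\sum m_j$. Then $U'$ occurs in $H^1(P)_\IC^{\otimes m}$ and
$U\cong U'\otimes\chi$ for a character $\chi$. Because
$\ell_\sigma(U')=m$ for all $\sigma$, one finds
$$\ell(U)=\max_\sigma\,(m+\ell_\sigma(\chi))=m+\ell(\chi).$$

The character $\chi$ is a constituent of a simple Hodge structure with
commutative Hodge group, which by Lemma \ref{LemLevel} has level
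$\ell(\chi)$. A Tate twist of it is effective of weight $\ell(\chi)$
and thus embeds into
$H^{\ell(\chi)}(B')\subset H^1(B')^{\otimes\ell(\chi)}$ for some $B'$
of CM type. Tensoring with $U'$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmProducts}]
By Proposition \ref{PropKS}, a product $Y$ as in the theorem is
motivated by an abelian variety $P$ of the above form. Here, the
Kuga--Satake varieties with $d=1$ are absorbed by $B$. Let
$W\subset H^k(Y)$ be simple and choose $B'$ for a constituent $U$ of
$W_\IC$ as in Proposition \ref{PropProd}. Then $P\times B'$ is again of
the above form, so that its powers satisfy the Hodge conjecture by
Proposition \ref{PropHC}. Since $\ell(U)$ is the level of $W$, we
conclude by applying Proposition \ref{PropDom} to $P\times B'$.
\end{proof}

\section{Moduli spaces and abelian varieties}\label{SectAppl}

B\"ulles \cite{Bu} shows that the motive of a smooth projective moduli
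space of stable twisted sheaves, or of Bridgeland stable objects, on a
K3 surface $X$ is a direct summand of a sum of Tate twists of motives
of powers of $X$. Moreover, every projective hyperk\"ahler manifold of
${\rm K3}^{[n]}$-type with Picard number at least four is such a moduli
space \cite{PM}. So, Corollary \ref{CorMot} has the following
consequence.

\begin{corollary}
The generalized Hodge conjecture holds for all powers of these moduli
spaces. In particular, it holds for all powers of the Hilbert schemes
$X^{[n]}$ and of projective hyperk\"ahler manifolds of
${\rm K3}^{[n]}$-type with Picard number at least four.\qed
\end{corollary}

The second application concerns varieties that a priori have nothing to
do with K3 surfaces. The link is provided by van Geemen's half twist
\cite{vG2}.

\begin{corollary}\label{CorAb}
Let $B$ be an abelian variety of dimension $2\leq n\leq9$ on which an
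imaginary quadratic field $K$ acts with signature $(1,n-1)$, and let
$C$ be an elliptic curve with complex multiplication by $K$. Then the
generalized Hodge conjecture, and hence the usual one, holds for all
$B^a\times C^b$.
\end{corollary}

\begin{proof}
Write $H^1(B)_\IC=Q\oplus\bar Q$ and $H^1(C)_\IC=\chi\oplus\bar\chi$,
where $K$ acts on $Q$ and $\chi$ through the same embedding. We can
arrange that $\dim Q^{1,0}=1$ and that $\chi$ is of type $(1,0)$. Then
$T:=H^1(B)\otimes_KH^1(C)$ has weight two and $h^{2,0}=1$, and
$T_\IC=V\oplus\bar V$ with $V=Q\otimes\chi$. The Hodge classes in $T$
form a $K$-subspace, which corresponds to an isogeny factor of $B$ that
is a power of $C$. Discarding it, we may assume that $T$ is simple.

A polarization of $T$ is a quadratic form of signature $(2,2n-2)$. As
$2n\leq18$, it embeds into the rational K3 lattice by the
Hasse--Minkowski theorem. By the surjectivity of the period map,
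$T\cong T(X)$ for a K3 surface $X$, which is projective because
$T^\perp$ contains a class of positive square. Let $A$ be its
Kuga--Satake variety.

Taking adjoints induces complex conjugation on $K\subset E(X)$, so that
$V$ and $\bar V$ are isotropic. Therefore, $H^1(A)_\IC$ is a sum of
copies of $\bigwedge^*V\otimes\delta^{-1}$ with $\delta^2=\det(V)$. The
eigenvalue of $h^\sigma$ on either of $\delta$ and $\chi$ is $1$ if
$\sigma$ fixes $K$ and $-1$ otherwise. By Lemma \ref{LemLevel}, ii),
applied to $A\times B\times C$, this yields $\delta=\chi$. Hence,
$\bar\chi=\chi^{-1}$ and $Q=V\otimes\chi^{-1}$, and with them their
conjugates, occur in $H^1(A)_\IC$. Thus, $B$ and $C$ are isogeny
factors of a power of $A$, and Corollary \ref{CorMot} applies.
\end{proof}

\begin{remark}
In \cite{O5} the usual Hodge conjecture is proved for all powers of an
abelian variety of dimension at most five with an action of an
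imaginary quadratic field of any signature. Corollary \ref{CorAb}
restricts the signature, but reaches dimension nine. It contains the
algebraicity of the Weil classes on $B\times C^{n-2}$.
\end{remark}

\section{Real multiplication: An example}\label{SectRM}

One might hope to drop the hypothesis in Theorem \ref{ThmProducts} by
allowing more abelian varieties. We show that this cannot work, even if
the Hodge conjecture is granted.

\begin{proposition}
There are projective K3 surfaces $X_1,X_2,X_3$ and a simple sub-Hodge
structure $W\subset H^6(X_1\times X_2\times X_3)$ of level four such
that the Tate twist $W(1)$ does not embed into $H^4(B)$ for any abelian
variety $B$.
\end{proposition}

\begin{proof}
By \cite{vG3} there exist K3 surfaces $X_1,X_2,X_3$ with $d=3$ and
endomorphism fields $\IQ(\sqrt2)$, $\IQ(\sqrt3)$, and $\IQ(\sqrt6)$.
Write $T(X_i)_\IC=T_i^+\oplus T_i^-$ with $H^{2,0}(X_i)\subset T_i^+$.
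The rational Lie algebras of the three Hodge groups are simple and
pairwise non-isomorphic. So the Hodge group of the product has
complexified Lie algebra $\bigoplus\fso(T_i^\pm)$.

The operator $h^\sigma$ acts non-trivially on $T_i^-$ precisely when
$\sigma$ is non-trivial on $E(X_i)$. This happens either for no index
$i$ or for exactly two, and each pair occurs. Hence, the irreducible
representation $U:=T_1^-\otimes T_2^-\otimes T_3^-$ satisfies
$\ell(U)=4$. Let $W\subset\bigotimes T(X_i)$ be a simple sub-Hodge
structure having $U$ as a constituent.

Suppose $W(1)\subset H^4(B)$ and consider the Hodge group of
$B\times\prod X_i$. Its Lie algebra has simple ideals
$\fs_i\cong\fso(T_i^-)\cong\fsl_2$, and $U$ occurs in
$S_1\otimes\cdots\otimes S_4$ for certain irreducible constituents
$S_k$ of $H^1(B)_\IC$. The restriction of $S_k$ to $\fs_i$ is a
multiple of some ${\rm Sym}^{a_{ki}}(\IC^2)$. Since
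$T_i^-\cong{\rm Sym}^2(\IC^2)$, one has $\sum_ka_{ki}\geq2$ for each
$i$. Therefore, $\sum_{k,i}a_{ki}\geq6$.

For $i\neq j$ choose $\sigma$ such that $h^\sigma$ acts non-trivially
on $T_i^-$ and $T_j^-$. Then the largest and the smallest eigenvalue of
$h^\sigma$ on $S_k$ differ by at least $2a_{ki}+2a_{kj}$. As they are
contained in $\{\pm1\}$, one obtains $a_{ki}+a_{kj}\leq1$. Thus,
$\sum_ia_{ki}\leq1$ for each $k$, which gives the contradiction
$\sum_{k,i}a_{ki}\leq4$.
\end{proof}

\begin{remark}
i) Hodge structures with this behaviour were found by Abdulali on
abelian varieties of type IV, see \cite{Ab3}.

ii) The simplest case left open by our results is $X\times X'$, where
$E(X)\cong E(X')$ is real quadratic and $T(X)$ and $T(X')$ are
otherwise unrelated. Then $T(X)\otimes T(X')$ contains a sub-Hodge
structure of level two, and we do not know whether it is supported on a
divisor.
\end{remark}

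\end{document}
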